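\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\DOM}{\mathcal D}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\alph{enumi})}
\allowdisplaybreaks

\begin{document}
\title{The Hautus test, doubling systems and square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hautus test of Russell and Weiss is necessary for exact
observability, but it is known not to be sufficient. The first part of
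this article determines what the test measures. For every bounded
semigroup on a Hilbert space and every admissible observation, it is
equivalent to a doubling inequality between the times $t$ and $2t$. We
deduce that, for exponentially stable systems, it implies exact
observability with a loss of derivatives, and we compute the optimal
loss from the constant in the test. We also find all frequency-dependent
constants, bounded away from zero, for which the Russell--Weiss
conjecture is true. The second part treats arbitrary Banach spaces and
$L^p$ outputs. The loss remains finite there. For analytic semigroups,
exact observability is equivalent to the Hautus test together with a
lower square function estimate.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the Hautus test for observed evolution equations
\[
\left\{
\begin{array}{lcl}
 u'(t)+Au(t)&=&0\\
 u(0)&=&x\\
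 y(t)&=&Cu(t).
\end{array}\right.
\]
Here $X$ and $Y$ are complex Banach spaces, $-A$ generates a bounded
strongly continuous semigroup $(T(t))_{t\ge0}$ on $X$, and
$C:\DOM(A)\to Y$ is bounded for the graph norm. We put
$M=\sup_t\norm{T(t)}$. For $x\in\DOM(A)$ the output is
$y_x(t)=CT(t)x$, and $\norm{y_x}_p$ is its norm in $L^p(0,\infty;Y)$,
where $1\le p<\infty$. The letters $K$ and $c$ denote positive constants
that may change from line to line. They may depend on the system, but
never on $x$ or on the time and spectral variables.

\begin{definition}
The operator $C$ is \emph{$L^p$-admissible} if
$\norm{y_x}_p\le M_C\norm{x}$ for some $M_C$ and all $x\in\DOM(A)$.
The system is \emph{exactly $L^p$-observable} if
$\norm{x}\le K\norm{y_x}_p$ for all $x\in\DOM(A)$.
\end{definition}

\begin{definition}
The system satisfies the \emph{Hautus test} with constant $m\in(0,1]$ if
\begin{equation}\label{H}\tag{$H_p$}
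 m^2\sigma^2\norm{x}^2\le\norm{(s-A)x}^2+\sigma^{2-2/p}\norm{Cx}^2
\end{equation}
for all $x\in\DOM(A)$ and all $s\in\mathbb C$ with $\sigma=\Re s>0$.
\end{definition}

When $p$ is not mentioned, it equals $2$. Russell and Weiss \cite{RW}
introduced $(H_2)$ for exponentially stable admissible systems on Hilbert
spaces. They proved that it is necessary for exact observability and
sufficient for approximate observability. They conjectured that it is
also sufficient for exact observability. This is true if $A$ is bounded
\cite{RW}, if $m=1$ \cite{GC}, for Riesz-spectral systems with finitely
many outputs \cite{JZ01}, and for normal groups \cite{JZ09}. It is false
in general. Jacob and Zwart \cite{JZ04} found an analytic
counterexample, and Daun and Jacob found one with a contraction
semigroup (see the account in \cite{HS}).

The closest work to ours is the recent article of Haak and Schwenninger
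\cite{HS}. They prove that the test is sufficient for bounded analytic
semigroups on Hilbert spaces that satisfy lower square function
estimates. On Banach spaces they measure the output by a
$\gamma$-radonifying norm and use a randomised test. Related resolvent
conditions, aimed at weaker norms or at null controllability, are
studied in \cite{JS,DM}.

These works leave three questions which, to our knowledge, have not been
answered. Which property of a general system does the test express? For
which constants in the test is the conjecture true? What happens on
Banach spaces, for the usual $L^p$ norm and the unrandomised test?

\medskip
The first part of the article answers the first two questions on Hilbert
spaces. We show in Corollary~\ref{cor:equiv} that an admissible system
satisfies $(H_2)$ if and only if
\[
 \norm{T(t)x}^2\le K\Bigl(\norm{T(2t)x}^2
     +\int_0^{2t}\norm{CT(r)x}^2\,dr\Bigr)
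 \qquad(t>0,\ x\in\DOM(A)).
\]
For exponentially stable systems and $m<1$ this leads to
\[
 \norm{A^{-\gamma}x}\le K\norm{y_x}_2
 \qquad\text{for all}\quad
 \gamma>\beta:=\frac{\sqrt{1-m^2}}{1-\sqrt{1-m^2}}.
\]
The endpoint $\gamma=\beta$ is attained for contraction semigroups, and
for every $m$ the number $\beta$ is optimal (Theorem~\ref{thm:loss} and
Proposition~\ref{prop:sharp}). We then let $m$ depend on $\sigma$.
Theorem~\ref{thm:profile} gives a necessary and sufficient condition on
this function for the conjecture to hold. For regular functions the
condition reads $\int^\infty\sqrt{1-m(\sigma)^2}\,d\sigma/\sigma<\infty$.

The second part answers the third question, with no assumption on the
geometry of $X$ or $Y$. For exponentially stable semigroups, \eqref{H}
still implies observability with a loss of $O(m^{-2})$ derivatives. For
bounded analytic semigroups and admissible $C$, exact
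$L^p$-observability is equivalent to \eqref{H} together with a lower
square function estimate (Corollary~\ref{cor:banach}). In particular the
conjecture is true for analytic semigroups when $p=1$, and on the real
interpolation spaces of exponent $p$.

Our square function arguments draw on Haak and Ouhabaz \cite{HO}, who do not consider
the Hautus test. Their main idea is that an average of the orbit over
times comparable to $t$ is a term of a square function, while its image
under $C$ is the same average of the output. A lower square function
estimate therefore yields observability, provided that $C$ detects these
averages. They ensure this by assuming that $CA^{-1/2}$, or a similar
operator, is bounded below. We show that the Hautus test suffices once
the square function carries a suitable power weight, and we determine
the weight. The doubling inequality resembles their
backward-forward conditioning property.

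\section{Doubling systems}

For $x\in\DOM(A)$ and $t\ge0$ we put
\[
 N_x(t)=\Bigl(\norm{T(t)x}^2+\int_0^t\norm{y_x(r)}^2\,dr\Bigr)^{1/2}.
\]
This quantity combines the part of the state that is left at time $t$
with the part that has been observed.

\begin{definition}
We call $(A,C)$ a \emph{doubling system} if $N_x(t)\le KN_x(2t)$ for
all $t>0$ and $x\in\DOM(A)$.
\end{definition}

Suppose that $C$ is admissible. Splitting the output at time $t$, as in
\cite[Lemma~3.1]{HO}, gives
\begin{equation}\label{eq:tail}
 \int_t^\infty\norm{y_x(r)}^2\,dr\le M_C^2\norm{T(t)x}^2.
\end{equation}
If the system is also exactly observable, then $N_x(t)$ is comparable
to $\norm x$ uniformly in $t$, so the system is doubling. Doubling alone
compares $N_x$ only at comparable times.

The next computation goes back to \cite{RW}.

\begin{lemma}\label{lem:eigen}
Let $C$ be $L^p$-admissible, $x\in\DOM(A)$ and $\sigma=\Re s>0$. Put
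$\eps=\norm{(s-A)x}/\sigma$. Then
\[
 \norm{T(t)x-e^{-st}x}\le M\eps\quad(t\ge0),\qquad
 \norm{y_x}_p\le\sigma^{-1/p}\norm{Cx}+M_C\,\eps .
\]
\end{lemma}

\begin{proof}
We have
\[
 T(t)x=e^{-st}x+\int_0^te^{-s(t-r)}T(r)(s-A)x\,dr,
\]
which gives the first estimate. If $x\in\DOM(A^2)$, we apply $C$ and use
Young's inequality to get the second. It extends to $\DOM(A)$ because
$\DOM(A^2)$ is a core.
\end{proof}

\begin{proposition}\label{prop:easy}
An admissible doubling system satisfies $(H_2)$ for some $m>0$.
\end{proposition}

\begin{proof}
Let $D$ be the doubling constant and fix $k\in\mathbb N$ with
$D^ke^{-2^k}\le(2e)^{-1}$. By Lemma~\ref{lem:eigen},
\begin{align*}
 e^{-1}\norm x-M\eps&\le N_x(1/\sigma)\le D^kN_x(2^k/\sigma)\\
 &\le D^k\bigl(e^{-2^k}\norm x+(M+M_C)\eps+\sigma^{-1/2}\norm{Cx}\bigr).
\end{align*}
Hence $\norm x\le K(\eps+\sigma^{-1/2}\norm{Cx})$, which is $(H_2)$.
\end{proof}

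The following family will provide all our optimality statements. We use
it because its Hautus constants can be controlled precisely, and we make
no claim to the first counterexample among contraction semigroups.

\begin{example}\label{ex:shift}
Let $\rho$ be non-increasing and locally Lipschitz on $(0,1]$, with
$\rho(1)=1$. On $X=L^2((0,1),\rho(r)\,dr)$ consider the right shift
$T(t)x(r)=x(r-t)$, where $x$ is extended by zero. This is a strongly
continuous contraction semigroup with $T(1)=0$. We have
$A^{-1}g(r)=\int_0^rg$ and $Ax=x'$. The functions in $\DOM(A)$ that
vanish near $0$ form a core. Put $Cx=\sqrt2\,x(1)$. Then
\begin{equation}\label{eq:shiftout}
 \norm{y_x}_2^2=2\int_0^1|x(r)|^2\,dr .
\end{equation}
Thus $C$ is admissible, and the system is exactly observable if and only
if $\rho$ is bounded.

We claim that $(H_2)$ holds on the line $\Re s=\sigma$ as soon as some
real function $b\in C^1(0,1]$ satisfies
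\begin{equation}\label{eq:riccati}
 b(1)\ge-\sigma,\qquad
 \sigma^2-b^2-b'-(b-\sigma)\frac{\rho'}{\rho}\ge m^2\sigma^2
 \quad\text{a.e.}
\end{equation}
Multiplying $x$ by $e^{-ir\operatorname{Im}s}$ reduces the claim to
$s=\sigma$. We may also assume that $x$ vanishes near $0$. Now
\[
 |x'-\sigma x|^2=|x'-bx|^2+(b-\sigma)(|x|^2)'+(\sigma^2-b^2)|x|^2 .
\]
We drop the first term on the right, multiply by $\rho$ and integrate by
parts. This gives
\[
 \norm{(\sigma-A)x}^2\ge(b(1)-\sigma)|x(1)|^2+m^2\sigma^2\norm x^2
 \ge-\sigma|Cx|^2+m^2\sigma^2\norm x^2,
\]
as claimed.
\end{example}

\section{The Hautus test on Hilbert spaces}

In this section and the next, $X$ and $Y$ are Hilbert spaces. For a
given $x\in\DOM(A)$ we abbreviate
\[
 h(t)=\norm{T(t)x}^2,\qquad q(t)=\norm{y_x(t)}^2 .
\]
Both functions are bounded and continuous. We begin by applying the test
to the Fourier transform of a localised orbit. For unitary groups this
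device is due to Burq and Zworski \cite{BZ} and Miller \cite{Miller};
see also \cite{JZ09}.

\begin{lemma}\label{lem:plancherel}
Assume that $(H_2)$ holds with constant $m$ on the line $\Re s=\sigma$.
Let $\phi\in C^1[0,\infty)$ be real with $\phi(0)=0$, and suppose that
$\phi$ and $\phi'$ decay exponentially. Then
\[
 \int_0^\infty\bigl(m^2\sigma^2\phi^2-(\sigma\phi-\phi')^2\bigr)h\,dt
 \le\sigma\int_0^\infty\phi^2q\,dt .
\]
\end{lemma}

\begin{proof}
For $\xi\in\mathbb R$ let
$v(\xi)=\int_0^\infty e^{i\xi t}\phi(t)T(t)x\,dt$. The integral
converges in $\DOM(A)$, so $Cv$ is the Fourier transform of $\phi y_x$.
Integration by parts gives
\[
 (\sigma+i\xi-A)v(\xi)
 =\int_0^\infty e^{i\xi t}(\sigma\phi(t)-\phi'(t))\,T(t)x\,dt .
\]
Apply $(H_2)$ to $v(\xi)$ at $s=\sigma+i\xi$, integrate in $\xi$ and use
Plancherel's theorem.
\end{proof}

For $0<m<1$ we set
\begin{equation}\label{eq:exponents}
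 \kappa=\sqrt{1-m^2},\qquad \beta=\frac{\kappa}{1-\kappa},\qquad
 \alpha=2\beta .
\end{equation}
These numbers satisfy
\begin{equation}\label{eq:relation}
 \alpha(1+\kappa)=2\kappa(\alpha+1).
\end{equation}
We shall take for $\phi$ the dilates of
$\varphi(r)=r^{\alpha+1}e^{-\kappa r}$, the usual ground state of a
radial Coulomb problem. With this choice Lemma~\ref{lem:plancherel}
becomes a monotonicity formula for the weighted mean
\[
 G(\theta)=\theta^\alpha\int_0^\infty r^{2\alpha}e^{-2\kappa r}
 h(\theta r)\,dr .
\]

\begin{lemma}\label{lem:mono}
Assume $(H_2)$ with $0<m<1$. Then for $0<\theta_1\le\theta_2$,
\[
 G(\theta_1)\le G(\theta_2)+K\int_0^\infty\min(t,\theta_2)^\alpha q(t)\,dt .
\]
\end{lemma}

\begin{proof}
Put
\[
 E(\theta)=\theta G(\theta)
 =\theta^{-\alpha}\int_0^\infty t^{2\alpha}e^{-2\kappa t/\theta}h(t)\,dt .
\]
Differentiating twice under the integral, we find
\[
 E''(\theta)=\theta^{\alpha-2}\int_0^\infty P(t/\theta)h(t)\,dt,
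\]
where
\[
 P(r)=r^{2\alpha}e^{-2\kappa r}
 \bigl(\alpha(\alpha+1)-4\kappa(\alpha+1)r+4\kappa^2r^2\bigr).
\]
On the other hand, $m^2=1-\kappa^2$ gives
\begin{align*}
 m^2\varphi^2-(\varphi-\varphi')^2
 &=r^{2\alpha}e^{-2\kappa r}\bigl(-(\alpha+1)^2
   +2(\alpha+1)(1+\kappa)r-2\kappa(1+\kappa)r^2\bigr)\\
 &=-\frac{\alpha+1}{\alpha}\,P(r),
\end{align*}
where the last step uses \eqref{eq:relation}. Hence
Lemma~\ref{lem:plancherel}, with $\sigma=1/\theta$ and
$\phi(t)=\varphi(t/\theta)$, shows that
\[
 E''(\theta)\ge-Q(\theta),\qquad
 Q(\theta):=\theta^{\alpha-1}\int_0^\infty\varphi(t/\theta)^2q(t)\,dt .
\]
Since $h$ is bounded, $E^{(j)}(\theta)=O(\theta^{\alpha+1-j})$ as
$\theta\to0$ for $j=0,1,2$. Therefore
\[
 \theta^2G'(\theta)=\theta E'(\theta)-E(\theta)
 =\int_0^\theta uE''(u)\,du\ge-\int_0^\theta uQ(u)\,du .
\]
We divide by $\theta^2$ and integrate over $(\theta_1,\theta_2)$. By
Fubini's theorem,
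\[
 G(\theta_1)-G(\theta_2)\le\int_0^{\theta_2}Q(u)\,du
 =\int_0^\infty q(t)\int_0^{\theta_2}u^{\alpha-1}\varphi(t/u)^2\,du\,dt .
\]
The inner integral is at most $K\theta_2^\alpha$ because $\varphi$ is
bounded. It is also at most
$t^\alpha\int_0^\infty\varphi(r)^2r^{-\alpha-1}\,dr=Kt^\alpha$.
\end{proof}

We can now prove the main estimate of the first part.

\begin{theorem}\label{thm:main}
Let $C$ be admissible and assume $(H_2)$ with $0<m<1$. Then, for all
$0<\tau\le L$ and $x\in\DOM(A)$,
\begin{equation}\label{eq:main}
 \tau^\alpha\norm{T(\tau)x}^2\le K\Bigl(L^\alpha\norm{T(L)x}^2
 +\int_0^Lt^\alpha\norm{y_x(t)}^2\,dt\Bigr).
\end{equation}
The constant $K$ depends only on $m$, $M$ and $M_C$.
\end{theorem}

\begin{proof}
Let $B=\sup_{0<\tau\le L}\tau^\alpha h(\tau)$, which is finite. For
$r\le1$ we have $h(\tau)\le M^2h(\tau r)$. Hence
\[
 \tau^\alpha h(\tau)\le K_1G(\tau),\qquad
 K_1:=M^2\Bigl(\int_0^1r^{2\alpha}e^{-2\kappa r}\,dr\Bigr)^{-1}.
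\]
Fix $\Lambda\ge1$ with $K_1\Lambda^{-\alpha-1}\le1/2$ and put
$\theta=\Lambda L$. We split the integral defining $G(\theta)$ at
$r=1/\Lambda$. For smaller $r$ we use $(\theta r)^\alpha h(\theta r)\le B$,
and for larger $r$ we use $h(\theta r)\le M^2h(L)$. This gives
\[
 G(\theta)\le\Lambda^{-\alpha-1}B+KL^\alpha h(L).
\]
Lemma~\ref{lem:mono}, with $\theta_1=\tau$ and $\theta_2=\theta$, now
yields
\[
 B\le\tfrac12B+K\Bigl(L^\alpha h(L)+\int_0^Lt^\alpha q\,dt
 +L^\alpha\int_L^\infty q\,dt\Bigr).
\]
The last integral is at most $M_C^2h(L)$ by \eqref{eq:tail}.
\end{proof}

\begin{corollary}\label{cor:equiv}
An admissible system on Hilbert spaces satisfies the Hautus test if and
only if it is a doubling system. More precisely, $(H_2)$ with constant
$m<1$ implies
\[
 N_x(\tau)\le K(L/\tau)^{\beta}N_x(L)\qquad(0<\tau\le L).
\]
\end{corollary}

\begin{proof}
The estimate follows from \eqref{eq:main}, and $L=2\tau$ gives doubling.
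A system that satisfies the test with $m=1$ also satisfies it with
$m=1/2$. The converse is Proposition~\ref{prop:easy}.
\end{proof}

The case $C=0$ is a statement about bounded semigroups alone. An estimate
$\norm{(s-A)x}\ge m\Re s\,\norm x$ holds on the right half-plane if and
only if $\norm{T(t)x}\le K\norm{T(2t)x}$ for all $t$ and $x$.

\section{Sharp conditions for exact observability}

We now add exponential stability, which is the setting of \cite{RW}. We
shall use the following theorem of McIntosh \cite{McI}; see also
\cite[Chapter~7]{Haase}. Let $S_\theta=\{z\ne0:|\arg z|<\theta\}$. Let
$H_0^\infty(S_\theta)$ consist of the holomorphic functions on
$S_\theta$ that are bounded by $K\min(|z|,|z|^{-1})^\eps$ for some
$\eps>0$. Suppose that $A$ is injective and that the semigroup is
similar to a contraction semigroup. Then, for $\pi/2<\theta<\pi$ and
every non-zero $\eta\in H_0^\infty(S_\theta)$,
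\begin{equation}\label{eq:mcintosh}
 \norm x^2\le K\int_0^\infty\norm{\eta(\tau A)x}^2\,\frac{d\tau}\tau
 \qquad(x\in X).
\end{equation}

\begin{theorem}\label{thm:loss}
Let the semigroup be exponentially stable, let $C$ be admissible, and
assume $(H_2)$ with $0<m<1$. There is a finite time $L$ such that
\begin{equation}\label{eq:final}
 \norm{T(\tau)x}\le K\tau^{-\beta}\norm{y_x}_{L^2(0,L;Y)}\qquad(\tau>0)
\end{equation}
and, for every $\gamma>\beta$,
\begin{equation}\label{eq:loss}
 \norm{A^{-\gamma}x}\le K_\gamma\norm{y_x}_{L^2(0,L;Y)}
\end{equation}
for all $x\in\DOM(A)$. If the semigroup is similar to a contraction
semigroup, then \eqref{eq:loss} also holds for $\gamma=\beta$.
\end{theorem}

\begin{proof}
There is $\omega>0$ with
\begin{equation}\label{eq:decay}
 \norm{T(t)x}\le Ke^{-\omega t}\norm{T(1)x}\qquad(t\ge1).
\end{equation}
Take $\tau=1$ in \eqref{eq:main}. For large $L$, the term containing
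$T(L)x$ can be absorbed on the left. We fix such an $L$ and obtain
$h(1)\le K\int_0^Lq\,dt$. A second application of \eqref{eq:main} gives
\eqref{eq:final} for $\tau\le1$, and \eqref{eq:decay} gives it for
$\tau\ge1$. For $\gamma>\beta$, estimate \eqref{eq:loss} follows from
\eqref{eq:final}, \eqref{eq:decay} and the formula
$A^{-\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty t^{\gamma-1}T(t)\,dt$.

For the endpoint we pass to a square function, as in \cite{HO}. Fix an
integer $k>\beta$. Since
\[
 (1+\tau A)^{-k}=\frac1{(k-1)!}\int_0^\infty r^{k-1}e^{-r}T(\tau r)\,dr,
\]
estimate \eqref{eq:final} implies
\begin{equation}\label{eq:res}
 \tau^\beta\norm{(1+\tau A)^{-k}v}\le K\norm{y_v}_2\qquad(v\in\DOM(A)).
\end{equation}
We apply this to
\[
 v_\tau=\tau A(1+\tau A)^{-2}x=\int_0^\infty(1-r)e^{-r}T(\tau r)x\,dr .
\]
The output of $v_\tau$ is
$t\mapsto\int_0^\infty(1-r)e^{-r}y_x(t+\tau r)\,dr$. Extend $y_x$ by
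zero to $\mathbb R$. This expression is then a Fourier multiplier applied
to $y_x$, with symbol of modulus $|\tau\xi|/(1+\tau^2\xi^2)$. By
Plancherel's theorem,
\[
 \int_0^\infty\norm{y_{v_\tau}}_2^2\,\frac{d\tau}\tau
 \le\tfrac12\norm{y_x}_2^2 .
\]
For $v=v_\tau$, the left-hand side of \eqref{eq:res} equals
$\norm{\eta(\tau A)A^{-\beta}x}$ with
$\eta(z)=z^{1+\beta}(1+z)^{-k-2}$. Hence \eqref{eq:mcintosh} gives
$\norm{A^{-\beta}x}\le K\norm{y_x}_2$. Finally,
$\norm{y_x}_2\le K\norm{y_x}_{L^2(0,L;Y)}$ by \eqref{eq:tail} and
\eqref{eq:final}.
\end{proof}

If some $T(\tau)$ with $\tau>0$ is bounded below, as happens for groups,
then \eqref{eq:final} is already exact observability. In general the
loss cannot be reduced.

\begin{proposition}\label{prop:sharp}
For every $0<m<1$ there is an exponentially stable contraction
semigroup with an admissible scalar observation that satisfies $(H_2)$
with constant $m$ and has the following properties. Estimate
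\eqref{eq:main} fails for every exponent smaller than $\alpha$, and
$\norm{A^{-\gamma}x}\le K\norm{y_x}_2$ fails for every
$0\le\gamma<\beta$.
\end{proposition}

\begin{proof}
In Example~\ref{ex:shift} take $\rho(r)=r^{-\alpha}$ and
$b(r)=(\alpha+1)/r-\kappa\sigma$. Then $b(1)\ge-\sigma$, and
\[
 \sigma^2-b^2-b'+(b-\sigma)\frac\alpha r
 =(1-\kappa^2)\sigma^2
 +\bigl(2\kappa(\alpha+1)-\alpha(1+\kappa)\bigr)\frac\sigma r
 =m^2\sigma^2
\]
by \eqref{eq:relation}. Thus \eqref{eq:riccati} holds, and so does
$(H_2)$.

Let $0\le\chi\in C_c^\infty(1,2)$ be non-zero, and put
$x_\eps(r)=\chi(r/\eps)$ for $0<\eps<1/4$. By \eqref{eq:shiftout},
$\norm{y_{x_\eps}}_2^2=c\eps$. On the other hand,
\[
 \norm{x_\eps}^2\ge\norm{T(\eps)x_\eps}^2\ge c\eps^{1-\alpha}.
\]
This proves the first assertion, with $\tau=\eps$ and $L=1$, and also
the case $\gamma=0$ of the second. For $\gamma>0$ and
$3\eps<r<4\eps$,
\[
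 A^{-\gamma}x_\eps(r)
 =\frac1{\Gamma(\gamma)}\int_0^r(r-u)^{\gamma-1}x_\eps(u)\,du
 \ge c\eps^\gamma .
\]
Hence $\norm{A^{-\gamma}x_\eps}^2\ge c\eps^{1+2\gamma-\alpha}$, which is
not $O(\eps)$ when $\gamma<\beta$.
\end{proof}

The loss $\beta$ tends to $0$ as $m\to1$, and it is absent for $m=1$ by
\cite{GC}. We next determine how fast $m$ must approach $1$ at high
frequencies for the loss to disappear. Let $m:(0,\infty)\to(0,1]$ be any
function with $\inf m>0$, and put
\[
 \delta(\sigma)=1-m(\sigma)^2,\qquad
 a(r)=\inf_{\sigma>0}\Bigl(\frac1{r^2\sigma}+\delta(\sigma)\sigma\Bigr)
 \quad(r>0).
\]
The function $a$ is non-increasing and $0\le a(r)\le2/r$.

\begin{theorem}\label{thm:profile}
The following assertions are equivalent.
\begin{enumerate}
\item Every exponentially stable admissible system on Hilbert spaces
that satisfies $(H_2)$ with $m=m(\Re s)$ is exactly observable.
\item Assertion {\rm(a)} holds for contraction semigroups with scalar
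output.
\item $\int_0^1a(r)\,dr<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Suppose that (c) fails. In
Example~\ref{ex:shift} take
\[
 \rho(r)=\exp\Bigl(\frac14\int_r^1a(u)\,du\Bigr),\qquad b(r)=\frac1{2r}.
\]
The weight is unbounded, so the system is not exactly observable. By the
definition of $a$, for every $\sigma>0$,
\[
 \sigma^2-b^2-b'+(b-\sigma)\frac a4
 \ge\sigma^2+\frac1{4r^2}-\frac{\sigma a}4
 \ge\sigma^2-\frac{\delta(\sigma)\sigma^2}4\ge m(\sigma)^2\sigma^2 .
\]
Thus \eqref{eq:riccati} holds, and (b) fails.

Now assume (c), and consider a system as in (a). After expanding the
square, Lemma~\ref{lem:plancherel} reads
\[
 \int_0^\infty(\phi^2)'h\,dt\le
 \int_0^\infty\Bigl(\delta(\sigma)\sigma\phi^2
 +\frac{(\phi')^2}\sigma\Bigr)h\,dt+\int_0^\infty\phi^2q\,dt .
\]
Choose a real $\chi\in C_c^\infty(1/2,2)$ with
$\sum_{j\in\mathbb Z}\chi(2^jt)^2=1$ for $t>0$, and put
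$\chi_j(t)=\chi(2^jt)$. We take $\phi=\chi_j$, use $h\le M^2\norm x^2$,
and optimise in $\sigma$. This gives
\begin{equation}\label{eq:window}
 \int_0^\infty(\chi_j^2)'h\,dt\le K2^{-j}a(2^{-j})\norm x^2
 +\int_0^\infty\chi_j^2q\,dt .
\end{equation}
Let $J<J'$. The derivative of $\sum_{j=J}^{J'}\chi_j^2$ is supported in
$[2^{-J'-1},2^{-J'}]$ and in $[2^{-J},2^{1-J}]$. When it is integrated
against $h$, the first interval contributes
\[
 \int_{1/2}^1(\chi^2)'(u)\,h(2^{-J'}u)\,du,
\]
which tends to $\norm x^2$ as $J'\to\infty$. The second contributes at
most $Kh(2^{-J})$ in modulus. Since $a$ is non-increasing, summing
\eqref{eq:window} over $j\ge J$ therefore yields
\[
 \norm x^2\le Kh(2^{-J})+K\norm x^2\int_0^{2^{-J}}a(r)\,dr
 +\norm{y_x}_2^2,
\]
with $K$ independent of $J$. By (c) we can fix $J$ so large that the
middle term is at most $\norm x^2/2$. Finally,
$h(2^{-J})\le K\norm{y_x}_2^2$ by \eqref{eq:final}, applied with the
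constant $\min(\inf m,1/2)$.
\end{proof}

\begin{remark}
Suppose that, for large $\sigma$, the function $\delta$ is positive and
non-increasing and $\sigma\delta(\sigma)$ is non-decreasing. Then for
small $r$,
\[
 c\,\frac{\sqrt{\delta(r^{-2})}}r\le a(r)\le2\,\frac{\sqrt{\delta(r^{-1})}}r .
\]
For the upper bound take $\sigma=r^{-1}\delta(r^{-1})^{-1/2}$. For the
lower bound, bounded values of $\sigma$ contribute at least $cr^{-2}$.
For large $\sigma\le r^{-2}$ use the arithmetic-geometric mean
inequality, and for $\sigma\ge r^{-2}$ use the monotonicity of
$\sigma\delta(\sigma)$. Thus (c) becomes
\[
 \int_1^\infty\sqrt{1-m(\sigma)^2}\,\frac{d\sigma}\sigma<\infty .
\]
For instance, if $1-m(\sigma)^2=(\log\sigma)^{-\nu}$ for large $\sigma$,
with $\nu>0$, the conjecture is true exactly when $\nu>2$.
\end{remark}

\section{Exact observability on Banach spaces}

From now on $X$ and $Y$ are arbitrary Banach spaces and $1\le p<\infty$.
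Plancherel's theorem is no longer available. We replace it by the
following observation: near a maximum of a suitably weighted resolvent
power, that power is an approximate eigenvector.

Assume \eqref{H} and let $n$ be the least integer with
$n\ge10^4m^{-2}$. For $x\in X$, $k\in\{0,n\}$ and $\Re z>0$ we put
\[
 f(z)=A^k(z+A)^{-2n}x,\qquad v(z)=A^k(z+A)^{-2n-1}x,
\]
and $U(z)=(\Re z)^n\norm{f(z)}$.

\begin{lemma}\label{lem:max}
Let $\sigma_0=\Re z_0>0$, and suppose that $U(z)\le4U(z_0)$ whenever
$|z-z_0|\le\sigma_0/\sqrt n$. Then
\[
 U(z_0)\le\frac4m\,\sigma_0^{\,n+1-1/p}\norm{Cv(z_0)} .
\]
\end{lemma}

\begin{proof}
Let $g(z)=e^{n(z-z_0)/\sigma_0}f(z)$. For $z$ in the given disc, the
number $u=\Re(z-z_0)/\sigma_0$ satisfies $|u|\le n^{-1/2}\le1/2$. Hence
$u-\log(1+u)\le u^2\le1/n$, and
\[
 \norm{g(z)}\le4e^{nu}(1+u)^{-n}\norm{f(z_0)}\le4e\norm{f(z_0)} .
\]
Cauchy's estimate for $g'(z_0)$ gives
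\[
 \Bignorm:=\Bigl\|f(z_0)+\frac{\sigma_0}nf'(z_0)\Bigr\|
 \le\frac{4e}{\sqrt n}\norm{f(z_0)}\le\frac m8\norm{f(z_0)} .
\]
Write $v=v(z_0)$. Since $f'(z_0)=-2nv$ and $f(z_0)=(z_0+A)v$, this says
\[
 \norm{(\overline{z_0}-A)v}=\norm{f(z_0)-2\sigma_0v}
 \le\frac m8\norm{f(z_0)} .
\]
In particular $2\sigma_0\norm v\ge\frac78\norm{f(z_0)}$. The test at
$s=\overline{z_0}$ now yields
\[
 \frac{7m}{16}\norm{f(z_0)}\le m\sigma_0\norm v
 \le\frac m8\norm{f(z_0)}+\sigma_0^{1-1/p}\norm{Cv},
\]
and the lemma follows.
\end{proof}

As a first consequence, the loss of derivatives is always finite. No
admissibility is needed for this.

\begin{theorem}\label{thm:finite}
If the semigroup is exponentially stable and \eqref{H} holds, then
$\norm{A^{-2n}x}\le K\norm{y_x}_p$ for all $x\in\DOM(A)$.
\end{theorem}

\begin{proof}
Take $k=0$ and $x\ne0$. By exponential stability,
$\norm{f(z)}\le K(\Re z+\omega)^{-2n}\norm x$ for some $\omega>0$, so
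$U$ is bounded. Choose $z_0$ with $U(z_0)\ge\frac12\sup U$. The
resolvent $(z+A)^{-1}$ is bounded on the right half-plane, and
$f(z)=(I+(z+A)^{-1})^{2n}f(z+1)$. Hence
$U(z_0)\le K\sigma_0^n\sup U$, which forces $\sigma_0\ge c$.

Next,
\[
 Cv(z_0)=\frac1{(2n)!}\int_0^\infty t^{2n}e^{-z_0t}y_x(t)\,dt,
\]
so H\"older's inequality gives
$\norm{Cv(z_0)}\le K\sigma_0^{-2n-1+1/p}\norm{y_x}_p$. By
Lemma~\ref{lem:max},
\[
 \norm{(1+A)^{-2n}x}=U(1)\le2U(z_0)\le K\sigma_0^{-n}\norm{y_x}_p
 \le K\norm{y_x}_p .
\]
It remains to apply the bounded operator $(I+A^{-1})^{2n}$.
\end{proof}

Since $\beta\sim2m^{-2}$ as $m\to0$, Proposition~\ref{prop:sharp} shows
that the order $m^{-2}$ of this loss is optimal for $p=2$. We do not
determine the exact loss on Banach spaces.

We turn to bounded analytic semigroups. For these,
$\norm{(z+A)^{-1}}\le K/|z|$ when $\Re z>0$, and $A$ is sectorial of
angle less than $\pi/2$. We use the square function
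\[
 [x]_p=\Bigl(\int_0^\infty\norm{tAT(t)x}^p\,\frac{dt}t\Bigr)^{1/p}
\]
and consider the lower estimate
\begin{equation}\label{SQ}\tag{$SQ_p$}
 \norm x\le K[x]_p\qquad(x\in\DOM(A)).
\end{equation}
The localisation in the next proof is in the manner of Peetre's maximal
function. We write $\mu(u)=\min(u,1/u)$ for $u>0$. This function is
integrable for $du/u$ and satisfies $\mu(u)\mu(w)\le\mu(u/w)$.

\begin{theorem}\label{thm:analytic}
If the semigroup is bounded analytic and \eqref{H} holds, then
$[x]_p\le K\norm{y_x}_p$ for all $x\in\DOM(A)$.
\end{theorem}

\begin{proof}
Take $k=n$. For real $\lambda>0$ we have
$U(\lambda)=\norm{\psi(A/\lambda)x}\le K\norm x$, where
$\psi(z)=z^n(1+z)^{-2n}$. The operators $(|z|+A)(z+A)^{-1}$ are
uniformly bounded for $\Re z>0$. Hence
\begin{equation}\label{eq:radial}
 U(z)\le K\Bigl(\frac{\Re z}{|z|}\Bigr)^nU(|z|),
\end{equation}
and $U$ is bounded.

Fix $\lambda>0$ with $U(\lambda)\ne0$. Choose $z_0$ at which
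$\mu(|z|/\lambda)U(z)$ is at least half of its supremum, and put
$r=|z_0|$. By \eqref{eq:radial}, $\sigma_0\ge cr$. On the disc
$|z-z_0|\le\sigma_0/2$ we have
$\mu(|z|/\lambda)\ge\frac12\mu(r/\lambda)$, and therefore
$U(z)\le4U(z_0)$. Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:loc}
 U(\lambda)\le K\mu(r/\lambda)\,r^{\,n+1-1/p}\norm{Cv(z_0)} .
\end{equation}

The vector $v(z_0)$ is an average of the orbit. Indeed, $n$ integrations
by parts show that
\[
 v(z_0)=\int_0^\infty g(t)T(t)x\,dt,\qquad
 g(t)=\frac1{(2n)!}\frac{d^n}{dt^n}\bigl(t^{2n}e^{-z_0t}\bigr),
\]
with convergence in $\DOM(A)$. Since $\sigma_0\ge cr$, we have
$|g(t)|\le Kt^n(1+rt)^ne^{-crt}$. Consequently
\[
 r^{\,n+1-1/p}\norm{Cv(z_0)}
 \le K\int_0^\infty\mu(rt)\,t^{1/p}\norm{y_x(t)}\,\frac{dt}t .
\]
We insert this in \eqref{eq:loc} and use
$\mu(r/\lambda)\mu(rt)\le\mu(\lambda t)$. The point $z_0$ disappears,
and we are left with
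\[
 \norm{\psi(A/\lambda)x}
 \le K\int_0^\infty\mu(\lambda t)\,t^{1/p}\norm{y_x(t)}\,\frac{dt}t
 \qquad(\lambda>0).
\]
Young's inequality on the multiplicative group $(0,\infty)$ yields
\begin{equation}\label{eq:psi}
 \Bigl(\int_0^\infty\norm{\psi(uA)x}^p\,\frac{du}u\Bigr)^{1/p}
 \le K\norm{y_x}_p .
\end{equation}

It remains to change the function $\psi$, which is standard
\cite[Chapter~6]{Haase}. Let $\eta(z)=ze^{-z}$. On a sector $S_\theta$
with $\theta<\pi/2$ larger than the angle of $A$, we have
$|\eta(z)|\le K\mu(|z|)$ and $|\psi(z)|\le K\mu(|z|)^2$. The Cauchy
integral of the sectorial calculus therefore gives
$\norm{\eta(tA)\psi(uA)}\le K\mu(t/u)$. With
$c_0=\int_0^\infty\psi(u)^2\,du/u$, Fubini's theorem in the same
integral gives
\[
 c_0\,tAT(t)x=\int_0^\infty\eta(tA)\psi(uA)\,\psi(uA)x\,\frac{du}u .
\]
Young's inequality and \eqref{eq:psi} complete the proof.
\end{proof}

For admissible $C$ the converse holds as well. The upper estimate in the
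proof below is of the type used by Le~Merdy \cite{LM} for the Weiss
conjecture.

\begin{corollary}\label{cor:banach}
Let the semigroup be bounded analytic and let $C$ be $L^p$-admissible.
\begin{enumerate}
\item The test \eqref{H} holds for some $m>0$ if and only if
$\norm{y_x}_p$ and $[x]_p$ are equivalent on $\DOM(A)$.
\item The system is exactly $L^p$-observable if and only if \eqref{SQ}
holds and \eqref{H} holds for some $m>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We first show that admissibility alone gives
\begin{equation}\label{eq:upper}
 \norm{y_x}_p\le K[x]_p .
\end{equation}
We may assume $[x]_p<\infty$. For $r>t$ we have
$y_x'(r)=-CT(r-t)AT(t)x$, so
\[
 \int_{2t}^{4t}\norm{ry_x'(r)}^p\,dr\le(4M_C)^p\norm{tAT(t)x}^p .
\]
Integration with respect to $dt/t$ gives $\norm{ry_x'(r)}_p\le K[x]_p$.
In particular $y_x'$ is integrable at infinity. Since $y_x\in L^p$, it
follows that $y_x(t)=-\int_t^\infty y_x'(r)\,dr$, and Hardy's inequality
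proves \eqref{eq:upper}.

(a) If \eqref{H} holds, the equivalence follows from \eqref{eq:upper}
and Theorem~\ref{thm:analytic}. For the converse, H\"older's inequality
gives
\[
 \norm{T(t)x-T(2t)x}\le\int_t^{2t}\norm{rAT(r)x}\,\frac{dr}r\le[x]_p .
\]
We take $t=1/\sigma$ and use Lemma~\ref{lem:eigen} to obtain
\[
 (e^{-1}-e^{-2})\norm x\le[x]_p+2M\eps\le K\norm{y_x}_p+2M\eps
 \le K(\eps+\sigma^{-1/p}\norm{Cx}).
\]
This is \eqref{H}.

(b) Exact observability implies \eqref{H} by Lemma~\ref{lem:eigen}, and
\eqref{SQ} by \eqref{eq:upper}. The converse is immediate from
Theorem~\ref{thm:analytic}.
\end{proof}

For Hilbert spaces and $p=2$, the sufficiency in (b) is the theorem of
Haak and Schwenninger \cite{HS}. We close with three classes in which
\eqref{SQ} is automatic. In each of them, an $L^p$-admissible
observation with values in any Banach space is exactly $L^p$-observable
if and only if it satisfies the Hautus test.

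\begin{examples}
1. Let $p=1$, and let the semigroup be bounded analytic and strongly
stable. Then $x=\lim_{R\to\infty}\int_0^RAT(t)x\,dt$, so
$\norm x\le[x]_1$. Thus the $L^1$ version of the Russell--Weiss
conjecture is true for such semigroups on every Banach space.

\smallskip
2. Let $X=L^p(\Omega)$ for a $\sigma$-finite measure space $\Omega$, and
let $A$ be multiplication by a measurable function $g$ with values in
$S_\theta$, where $\theta<\pi/2$. By Fubini's theorem,
\[
 [x]_p^p=\int_\Omega|x|^p\int_0^\infty|tg|^pe^{-pt\Re g}\,\frac{dt}t
 \ge c\norm x^p .
\]
This covers all diagonal analytic systems on $\ell^p$ with non-zero
eigenvalues, for any number of outputs.

\smallskip
3. Let $-B$ generate an exponentially stable analytic semigroup on a
Banach space $Z$. Let $X=(Z,\DOM(B))_{\theta,p}$ with $0<\theta<1$, and
let $A$ be the part of $B$ in $X$. For every integer $k\ge1$, the norm
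of $X$ is equivalent to the norm of $u^{k-\theta}B^ke^{-uB}x$ in
$L^p(du/u;Z)$; see \cite[Section~1.14.5]{Triebel}. Using this with
$k=1$ and then with $k=2$, we get
\begin{align*}
 [x]_p^p&\ge c\int_0^\infty\!\!\int_0^\infty t^pr^{(1-\theta)p}
 \norm{B^2e^{-(t+r)B}x}_Z^p\,\frac{dr}r\,\frac{dt}t\\
 &\ge c\int_0^\infty\norm{u^{2-\theta}B^2e^{-uB}x}_Z^p\,\frac{du}u
 \ge c\norm x_X^p .
\end{align*}
No functional calculus is assumed for $B$. Hence, although the
conjecture fails for the analytic semigroup of \cite{JZ04}, it holds for
the part of the same semigroup in each space $(Z,\DOM(B))_{\theta,2}$.
\end{examples}

\begin{thebibliography}{99}

\bibitem{BZ} N.~Burq and M.~Zworski, \emph{Geometric control in the
presence of a black box}, J. Amer. Math. Soc. \textbf{17} (2004),
443--471.

\bibitem{DM} T.~Duyckaerts and L.~Miller, \emph{Resolvent conditions for
the control of parabolic equations}, J. Funct. Anal. \textbf{263}
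(2012), 3641--3673.

\bibitem{GC} P.~Grabowski and F.~M. Callier, \emph{Admissible
observation operators. Semigroup criteria of admissibility}, Integral
Equations Operator Theory \textbf{25} (1996), 182--198.

\bibitem{HO} B.~H. Haak and E.~M. Ouhabaz, \emph{Exact observability,
square functions and spectral theory}, J. Funct. Anal. \textbf{262}
(2012), 2903--2927; arXiv:1102.3268.

\bibitem{HS} B.~H. Haak and F.~L. Schwenninger, \emph{The Hautus test
for bounded analytic semigroups}, preprint (2026), arXiv:2611.38341.

\bibitem{Haase} M.~Haase, \emph{The functional calculus for sectorial
operators}, Birkh\"auser, Basel, 2006.

\bibitem{JS} B.~Jacob and R.~Schnaubelt, \emph{Observability of
polynomially stable systems}, Systems Control Lett. \textbf{56} (2007),
277--284.

\bibitem{JZ01} B.~Jacob and H.~Zwart, \emph{Exact observability of
diagonal systems with a finite-dimensional output operator}, Systems
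Control Lett. \textbf{43} (2001), 101--109.

\bibitem{JZ04} B.~Jacob and H.~Zwart, \emph{Counterexamples concerning
observation operators for $C_0$-semigroups}, SIAM J. Control Optim.
\textbf{43} (2004), 137--153.

\bibitem{JZ09} B.~Jacob and H.~Zwart, \emph{On the Hautus test for
exponentially stable $C_0$-groups}, SIAM J. Control Optim. \textbf{48}
(2009), 1275--1288.

\bibitem{LM} C.~Le~Merdy, \emph{The Weiss conjecture for bounded
analytic semigroups}, J. London Math. Soc. (2) \textbf{67} (2003),
715--738.

\bibitem{McI} A.~McIntosh, \emph{Operators which have an $H_\infty$
functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ.
\textbf{14} (1986), 210--231.

\bibitem{Miller} L.~Miller, \emph{Controllability cost of conservative
systems: resolvent condition and transmutation}, J. Funct. Anal.
\textbf{218} (2005), 425--444.

\bibitem{RW} D.~L. Russell and G.~Weiss, \emph{A general necessary
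condition for exact observability}, SIAM J. Control Optim. \textbf{32}
(1994), 1--23.

\bibitem{Triebel} H.~Triebel, \emph{Interpolation theory, function
spaces, differential operators}, North-Holland, Amsterdam, 1978.

\end{thebibliography}
\end{document}
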